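\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\euc}{g_{\rm euc}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\title[Multiple Blow-Up for $Q$-Curvature with Prescribed Bubbles]{Multiple Blow-Up for $Q$-Curvature\\ with Prescribed Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

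\begin{abstract}
Consider a closed Riemannian manifold $(M,g_0)$ of dimension $n\geq 25$ whose conformal Laplacian and Paneitz operator are positive. Caju and Silva Santos proved that $g_0$ is a $C^1$-limit of smooth metrics whose conformal classes contain metrics of $Q$-curvature $n(n^2-4)/8$ with arbitrarily large energy and volume. We give a short proof of this theorem. The centers and scales of all the bubbles are fixed in advance, and the obstructions to solving the equation are removed by adjusting the background metric. No reduced energy is needed, and the proof is independent of the computations of Wei and Zhao.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Branson's $Q$-curvature \cite{Branson} and the Paneitz operator \cite{Paneitz} are the fourth-order counterparts of the scalar curvature and the conformal Laplacian. Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq5$, scalar curvature $R_g$ and trace-free Ricci tensor $E_g$. Then
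\begin{equation}\label{eqQ}
Q_g=-\frac{1}{2(n-1)}\Delta_gR_g+\frac{n^2-4}{8n(n-1)^2}R_g^2-\frac{2}{(n-2)^2}|E_g|_g^2,
\end{equation}
and $P_g$ is the self-adjoint operator with quadratic form
\begin{equation}\label{eqP}
\langle P_gu,u\rangle=\int_M\Big((\Delta_gu)^2-\frac{4}{n-2}\Ric_g(\nabla u,\nabla u)+\frac{(n-2)^2+4}{2(n-1)(n-2)}R_g|\nabla u|^2+\frac{n-4}{2}Q_gu^2\Big)dv_g.
\end{equation}
We write
\[
p=\frac{n+4}{n-4},\qquad d(n)=\frac{n(n-4)(n^2-4)}{16}.
\]
A conformal metric $\widetilde g=u^{\frac4{n-4}}g$ satisfies
\begin{equation}\label{eqconf}
P_{\widetilde g}v=u^{-p}P_g(uv),\qquad Q_{\widetilde g}=\frac{2}{n-4}u^{-p}P_gu.
\end{equation}
Hence $\widetilde g$ has the $Q$-curvature $n(n^2-4)/8$ of the unit sphere exactly when
\begin{equation}\label{eqmain}
P_gu=d(n)u^p,\qquad u>0.
\end{equation}
Let $\mathfrak M_g$ be the set of these conformal metrics. They are critical points, within the conformal class, of the energy
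\[
\mathcal E(\widetilde g)=\Vol(M,\widetilde g)^{-\frac{n-4}{n}}\int_MQ_{\widetilde g}\,dv_{\widetilde g}.
\]

The existence theory for \eqref{eqmain} involves the Yamabe invariant $Y(M,g)$ and the invariant
\[
Y_4(M,g)=\frac2{n-4}\inf_{u\in H^2(M)\setminus\{0\}}\frac{\langle P_gu,u\rangle}{\|u\|_{L^{p+1}}^2}.
\]
They are positive if and only if the conformal Laplacian and $P_g$, respectively, are positive operators. When both are positive and $n\geq6$, the work of Gursky and Malchiodi \cite{GM} and of Gursky, Hang and Lin \cite{GHL} provides a maximum principle for $P_g$ and shows that $\mathfrak M_g$ is nonempty.

\subsection{The compactness problem and the main result}

One may then ask how large $\mathfrak M_g$ can be. Outside the conformal class of the round sphere, and under suitable positivity assumptions, compactness was proved for locally conformally flat manifolds in \cite{HR,QR}, for $n\leq9$ by Li and Xiong \cite{LX}, and for $n\leq24$ by Gong, Kim and Wei \cite{GKW1}. In every dimension $n\geq25$, Wei and Zhao \cite{WZ} found a metric on $\Sph^n$ with a sequence of solutions that develops a single bubble. Such examples now exist for the analogous equations of all even orders \cite{GKW2}.

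Caju and Silva Santos \cite[Theorem A]{CS} showed that for $n\geq25$ even the energy can be unbounded on $\mathfrak M_g$. The purpose of this paper is to give a simpler proof of their theorem, which we state with a more precise conclusion about the volumes.

\begin{theoremletter}\label{thmA}
Let $(M^n,g_0)$ be a closed Riemannian manifold with $n\geq25$, $Y(M,g_0)>0$ and $Y_4(M,g_0)>0$, and let $\varepsilon>0$. There are a smooth metric $g$ with $\|g-g_0\|_{C^1(M,g_0)}<\varepsilon$ and smooth metrics $g_1,g_2,\ldots\in\mathfrak M_g$ such that
\[
\big|\Vol(M,g_\ell)-\ell\Vol(\Sph^n)\big|<\varepsilon\qquad\text{for every }\ell\geq1.
\]
In particular $\Vol(M,g_\ell)\to\infty$, and $\{\overline g\in\mathfrak M_g:\mathcal E(\overline g)\geq\ell\}$ is an infinite set for every $\ell\in\mathbb N$.
\end{theoremletter}

\subsection{Earlier constructions for the Yamabe problem}

The model for these results is the equation of constant scalar curvature. There, Khuri, Marques and Schoen \cite{KMS} proved compactness for $n\leq24$, given the positive mass theorem. Brendle \cite{Brendle} found counterexamples for $n\geq52$, and Brendle and Marques \cite{BM} for $25\leq n\leq51$. Marques \cite{Marques} flattened the metric in a small ball and glued several bubbles there, obtaining solutions of unbounded energy. A different construction on the sphere is due to Gong and Li \cite{GL}.

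The proofs in \cite{Brendle,BM,Marques,WZ,CS} follow a common plan. One chooses the metric first, and then locates the centers and scales of the bubbles at a critical point of a reduced energy. To compute this energy one solves the linearized equation for a correction to the bubble. One then analyzes the Hessian of the resulting function. In \cite{CS} this analysis is quoted from \cite{WZ}.

\subsection{Strategy of the proof}

We reverse the order of these choices: the bubbles are fixed, and the metric is the unknown. Near each bubble $w$, after rescaling, the metric is $\exp(\delta h)$, where $\delta$ is small and $h$ is a polynomial tensor which is trace-free, divergence-free and tangent to the spheres around the center of the bubble. For every such $h$, the bubble solves \eqref{eqmain} to first order in $\delta$. Since the bubble never moves, no first-order correction arises. The $n+1$ obstructions to an exact solution are, to leading order, a fixed multiple of $\delta^2\Phi_a(h)$, where
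\[
\Phi_a(h)=\int_{\Sph^n}\big(|\Delta_Sh|^2+\kappa|\nabla_Sh|^2\big)\,\omega_a\,dv_S,\qquad a=0,\ldots,n.
\]
Here $\kappa$ is a dimensional constant, the $\omega_a$ are the coordinate functions of the sphere, and the scalar operators of the sphere act on each entry of $h$.

It is enough to find a family $h_t$, $t\in\R^{n+1}$, with $\Phi(h_t)=t+O(|t|^2)$. For $a\geq1$ this is a matter of parity and of a pointwise sign. For $a=0$ we need one tensor with $\Phi_0(h)<0$. This is the only numerical step, and it consists in expanding two polynomials in $n$ with integer coefficients. Finally, for each $\ell$ we place $\ell$ bubbles of equal scale in disjoint balls, each ball with its own parameter $t$. One application of the Schauder--Tychonoff theorem removes all the obstructions for all $\ell$.

Several ingredients are borrowed. The tensors $f(|x|^2)H$, the choice of $f(0)$ through a quadratic equation, and the summation of infinitely many local perturbations come from \cite{Brendle,BM}. Our quartic polynomial $f$ is a variant of the one in \cite{WZ}. The flattening, the cut-off bubbles and the use of \cite{GM,GHL} follow \cite{Marques,CS}. The form $\Phi_0$ is a case of the Pohozaev quadratic form studied in \cite{KMS,GKW1}.

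The closest treatment of the algebra is that of Gong, Kim and Wei \cite{GKW2}, who work with the second variation of the total $Q$-curvature of the sphere; see also \cite{GLW}. They too select a nondegenerate point on a null cone, and they certify signs by shifting the dimension and inspecting coefficients. Their argument moves the bubble, so it still requires the correction and the Hessian. Cancelling a finite-dimensional obstruction with parameters of the metric is familiar from gluing in general relativity \cite{Corvino}. To our knowledge it has not been used before for the present problem.

\subsection{Organization of the paper}

Section \ref{secpre} prepares the background metric and defines the $\ell$-bubbles. Section \ref{secLS} solves the equation up to finitely many obstructions. In Section \ref{secRn} we compute $\Phi$ and construct the family $h_t$. Section \ref{secest} compares the obstructions with $\Phi$, and Section \ref{secproof} contains the proof of Theorem \ref{thmA}.

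\section{Preliminaries}\label{secpre}

From now on $(M,g_0)$ and $\varepsilon$ are as in Theorem \ref{thmA}. In particular $n\geq25$ and $1<p<2$. We fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Flattening the metric in a ball}

\begin{lemma}\label{lemflat}
There are a smooth metric $g_*$, equal to $\euc$ in a coordinate ball $\Omega$, and a number $\alpha>0$ with the following properties. The form $(u,v)=\langle P_{g_*}u,v\rangle$ is an inner product on $H^2(M)$, whose norm $\|\cdot\|$ is equivalent to the usual one. Every metric in
\[
\mathcal U=\{g\text{ smooth}:\ dv_g=dv_{g_*},\ \|g-g_*\|_{C^4(M,g_0)}<\alpha\}
\]
satisfies $\|g-g_0\|_{C^1(M,g_0)}<\varepsilon$, $Y(M,g)>0$, and $\langle P_gu,u\rangle\geq\frac12\|u\|^2$ for all $u\in H^2(M)$.
\end{lemma}

\begin{proof}
In normal coordinates for $g_0$ at some point, set $g^\sigma=g_0+\eta(|x|/\sigma)(\euc-g_0)$. Then $|\partial^j(g^\sigma-g_0)|\leq C\sigma^{2-j}$ for $j\leq4$. Thus $g^\sigma\to g_0$ in $C^1$ as $\sigma\to0$, the curvature stays bounded, and $|Q_{g^\sigma}|\leq C\sigma^{-2}$. By \eqref{eqP} and the H\"older and Sobolev inequalities,
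\[
|\langle P_{g^\sigma}u,u\rangle-\langle P_{g_0}u,u\rangle|\leq C\int_{|x|\leq2\sigma}\big(\sigma^2|\partial^2u|^2+|\partial u|^2+\sigma^{-2}u^2\big)dx\leq C\sigma^2\|u\|_{H^2}^2.
\]
Likewise, the quadratic forms of the two conformal Laplacians differ by at most
\[
C\int_{|x|\leq2\sigma}(\sigma^2|\partial u|^2+u^2)\,dx\leq C\sigma^2\|u\|_{H^1}^2.
\]
By the hypotheses and G\aa rding's inequality, the two forms of $g_0$ are coercive on $H^2$ and $H^1$. So are those of $g_*=g^\sigma$ for a small fixed $\sigma$. Both forms depend continuously on the metric in the $C^4$ topology, so any small $\alpha$ will do.
\end{proof}

All integrals on $M$ are now taken with respect to $dv_{g_*}$. We denote the dual norm of $\|\cdot\|$ by $\|\cdot\|_*$. The Sobolev inequality gives $\|F\|_*\leq C\|F\|_{L^{2n/(n+4)}}$.

\subsection{Positivity of solutions}

We use two published results on closed manifolds.
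\begin{itemize}
\item If $n\geq6$, $Y(M,g)>0$ and $P_g>0$, then some metric conformal to $g$ has positive scalar curvature and positive $Q$-curvature \cite[Corollary 1.1]{GHL}.
\item If $n\geq5$, $R_g>0$ and $Q_g>0$, then every $u\in C^4(M)$ with $P_gu\geq0$ is either positive or identically zero \cite[Theorem A]{GM}.
\end{itemize}
By \eqref{eqconf}, this maximum principle therefore holds for every $g\in\mathcal U$.

\begin{lemma}\label{lempos}
Let $g\in\mathcal U$. A nonzero weak solution $u\in H^2(M)$ of $P_gu=d(n)u_+^p$ is smooth and positive.
\end{lemma}

\begin{proof}
We use the Brezis--Kato argument \cite{BK}. Write $d(n)u_+^p=Vu+F$, where $V=d(n)u_+^{p-1}\mathbf 1_{\{u>m\}}$ and $F$ is bounded. For $p+1\leq q<\infty$, elliptic estimates and the Sobolev inequality show that $v\mapsto P_g^{-1}(Vv)$ has norm at most $C_q\|V\|_{L^{n/4}}$ on $L^q$. For large $m$ it is a contraction of both $L^{p+1}$ and $L^q$. Since $u=P_g^{-1}(Vu)+P_g^{-1}F$, we get $u\in L^q$ for all $q<\infty$, and then $u\in C^4(M)$ by elliptic regularity. The maximum principle gives $u>0$, and smoothness follows.
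\end{proof}

\subsection{The \texorpdfstring{$\ell$}{l}-bubbles}\label{secbubbles}

On $\R^n$ put
\[
\psi=\frac{1+|x|^2}{2},\qquad w=\psi^{-\frac{n-4}2},\qquad \omega_0=\frac{|x|^2-1}{|x|^2+1},\qquad \omega_a=\frac{2x_a}{|x|^2+1}\quad(1\leq a\leq n).
\]
The metric $g_S=\psi^{-2}\euc$ is the round metric in stereographic coordinates. Its volume form is $dv_S=w^{p+1}dx$, and
\begin{equation}\label{eqsphere}
|\nabla_Sv|^2=\psi^2|\partial v|^2,\qquad \Delta_Sv=\psi^2\Delta v-(n-2)\psi\,x\cdot\partial v,\qquad\Delta_S\omega_a=-n\omega_a.
\end{equation}
By \eqref{eqconf}, the bubble $w$ solves $\Delta^2w=d(n)w^p$.

We recall why the solutions of
\begin{equation}\label{eqker}
\Delta^2v=p\,d(n)w^{p-1}v,\qquad v\in D^{2,2}=\{v\in L^{p+1}(\R^n):\partial^2v\in L^2\},
\end{equation}
are exactly the linear combinations of $\omega_0w,\ldots,\omega_nw$. The map $v\mapsto v/w$ identifies $D^{2,2}$ with $H^2(\Sph^n)$. It turns \eqref{eqker} into the eigenvalue equation, with eigenvalue $p\,d(n)$, for
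\[
P_{g_S}=\Big(-\Delta_S+\frac{n(n-2)}4\Big)\Big(-\Delta_S+\frac{(n+2)(n-4)}4\Big).
\]
This operator is a strictly increasing function of $-\Delta_S$, and its value at the eigenvalue $n$ is $p\,d(n)$.

Now fix $\ell\geq1$ and disjoint balls $B_{4\rho}(y_1),\ldots,B_{4\rho}(y_\ell)$ in $\Omega$. For $0<\lambda<\rho$, define
\[
W_i(x)=\eta\Big(\frac{|x-y_i|}{\rho}\Big)\lambda^{-\frac{n-4}2}w\Big(\frac{x-y_i}{\lambda}\Big),\qquad Z_{ia}(x)=\omega_a\Big(\frac{x-y_i}{\lambda}\Big)W_i(x),\qquad W=\sum_{i=1}^\ell W_i.
\]
We call $W$ the $\ell$-bubble. It does not depend on the metric $g\in\mathcal U$. Note that
\begin{equation}\label{eqW}
|Z_{ia}|\leq W,\qquad \lim_{\lambda\to0}\int_MW^{p+1}=\ell\Vol(\Sph^n).
\end{equation}

To \emph{rescale at $y_i$} means to replace a function $u$ by $\lambda^{\frac{n-4}2}u(y_i+\lambda z)$, and the matrix $g(x)$ by $g(y_i+\lambda z)$. The rescaled $Z_{ia}$ converges to $\omega_aw$ in $D^{2,2}$ as $\lambda\to0$. Consequently the Gram matrix of the $Z_{ia}$ for $(\cdot,\cdot)$ converges to a positive definite matrix.

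In Sections \ref{secLS} and \ref{secest} the balls are kept fixed. Constants may depend on them, but not on $\lambda$ or $g$.

\section{Lyapunov--Schmidt reduction}\label{secLS}

Let $\mathcal U_0$ be the set of $g\in\mathcal U$ with $g(y_i)=\euc$ for $i=1,\ldots,\ell$. For such a metric set
\[
S_g(u)=P_gu-d(n)u_+^p,\qquad \mathcal L_g=P_g-p\,d(n)W^{p-1},
\]
and
\[
e_0(g)=\|S_g(W)\|_*,\qquad e_1(g)=\max_{i,a}\|\mathcal L_gZ_{ia}\|_*.
\]
Let $X\subset H^2(M)$ be the orthogonal complement of the functions $Z_{ia}$ for $(\cdot,\cdot)$.

\begin{lemma}\label{leminv}
There are $\beta,C>0$ such that, if $g\in\mathcal U_0$ and $\lambda+e_1(g)<\beta$, then $\mathcal L_g:X\to X^*$ has an inverse of norm at most $C$.
\end{lemma}

\begin{proof}
Since $\mathcal L_g$ is symmetric, it suffices to prove that $\|\phi\|\leq C\|\mathcal L_g\phi\|_{X^*}$ on $X$. If no $\beta$ and $C$ work, there are $\lambda_m\to0$, metrics $g^m\in\mathcal U_0$ with $e_1(g^m)\to0$, and functions $\phi_m$ in the corresponding spaces $X$, such that $\|\phi_m\|=1$ and $\|\mathcal L_{g^m}\phi_m\|_{X^*}\to0$. We have $|\langle\mathcal L_{g^m}\phi_m,Z_{ia}\rangle|\leq e_1(g^m)$, and the Gram matrices are uniformly positive definite. Hence $\|\mathcal L_{g^m}\phi_m\|_*\to0$.

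Rescale at $y_i$. The metrics converge to $\euc$ in $C^4_{\rm loc}$. The rescaled functions $v_m$ are bounded in $L^{p+1}$, and their Hessians in $L^2$, on the balls $|z|\leq2\rho/\lambda_m$. A subsequence therefore converges weakly in $H^2_{\rm loc}$ to a solution $v$ of \eqref{eqker}. The conditions $(\phi_m,Z_{ia})=0$ pass to the limit and give $\int\Delta v\,\Delta(\omega_aw)\,dz=0$ for all $a$. Thus $v=0$.

By Rellich's theorem $v_m\to0$ in $L^2_{\rm loc}$. Since $w^{p-1}\in L^{n/4}(\R^n)$, H\"older's inequality outside a large ball now gives $\int_MW_i^{p-1}\phi_m^2\to0$. Doing this for each $i$, we reach the contradiction
\[
\frac12\leq\langle P_{g^m}\phi_m,\phi_m\rangle=\langle\mathcal L_{g^m}\phi_m,\phi_m\rangle+p\,d(n)\int_MW^{p-1}\phi_m^2\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmLS}
If $\beta>0$ is small enough, then for each $g\in\mathcal U_0$ with $\lambda+e_0(g)+e_1(g)<\beta$ there is $U_g\in H^2(M)$ such that $S_g(U_g)$ vanishes on $X$ and
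\[
\|U_g-W\|\leq Ce_0(g),\qquad \big|\langle S_g(U_g)-S_g(W),Z_{ia}\rangle\big|\leq Ce_0(g)\big(e_0(g)+e_1(g)\big).
\]
For fixed $\lambda$, the map $g\mapsto U_g$ is continuous from the $C^4$ topology to $H^2(M)$.
\end{theorem}

\begin{proof}
Write $S_g(W+\phi)=S_g(W)+\mathcal L_g\phi-N(\phi)$, with
\[
N(\phi)=d(n)\big((W+\phi)_+^p-W^p-pW^{p-1}\phi\big).
\]
Since $1<p<2$, we have the pointwise bounds
\begin{equation}\label{eqN}
|N(\phi)-N(\phi')|\leq C(|\phi|+|\phi'|)^{p-1}|\phi-\phi'|,\qquad W|N(\phi)|\leq CW^{p-1}\phi^2.
\end{equation}
The second follows from Taylor's formula where $|\phi|\leq W/2$, and from $|N(\phi)|\leq C|\phi|^p$ elsewhere.

By Lemma \ref{leminv} and the first bound, $\phi\mapsto\mathcal L_g^{-1}(N(\phi)-S_g(W))$ has Lipschitz constant at most $1/2$ on a closed ball of fixed radius about $0$ in $X$. It sends $0$ to a point of norm at most $Ce_0(g)$. For small $\beta$ it thus has a unique fixed point $\phi$ in that ball, and $\|\phi\|\leq Ce_0(g)$. The contraction depends continuously on $g\in C^4$, and so does $\phi$. Put $U_g=W+\phi$. By \eqref{eqW} and the second bound in \eqref{eqN},
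\[
\big|\langle S_g(U_g)-S_g(W),Z_{ia}\rangle\big|\leq|\langle\mathcal L_gZ_{ia},\phi\rangle|+C\int_MW^{p-1}\phi^2\leq e_1(g)\|\phi\|+C\|\phi\|^2.\qedhere
\]
\end{proof}

\section{Some computations in \texorpdfstring{$\R^n$}{Rn}}\label{secRn}

Let $\mathcal V$ be the space of symmetric matrices $h(x)$ whose entries are polynomials of degree at most $10$ and which satisfy
\begin{equation}\label{eqV}
h_{ii}=0,\qquad\partial_ih_{ij}=0,\qquad x_ih_{ij}=0.
\end{equation}
Repeated indices are summed. Letting the operators in \eqref{eqsphere} act entry by entry, define
\begin{equation}\label{eqPhi}
\Phi_a(h)=\int_{\R^n}\big(|\Delta_Sh|^2+\kappa|\nabla_Sh|^2\big)\omega_a\,dv_S,\qquad\kappa=\frac{(n-2)^2(n^2+2n-4)}{8(n-1)}.
\end{equation}
The density with respect to $dx$ is $O(|x|^{24-2n})$ at infinity, which is integrable because $n\geq25$. We write $\Phi=(\Phi_0,\ldots,\Phi_n)$.

\subsection{Expansion of the \texorpdfstring{$Q$}{Q}-curvature}

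Define operators $P_h^{(1)}$ and $P_h^{(2)}$ by the pointwise expansion
\[
P_{\exp(\delta h)}=\Delta^2+\delta P_h^{(1)}+\delta^2P_h^{(2)}+O(\delta^3).
\]

\begin{proposition}\label{propexp}
For $h\in\mathcal V$ and $c_n=\frac{n-4}{4(n-2)^2}$,
\[
P_h^{(1)}w=0,\qquad\int_{\R^n}\omega_aw\,P_h^{(2)}w\,dx=-c_n\Phi_a(h).
\]
\end{proposition}

\begin{proof}
Let $g=\exp(\delta h)$. As $\det g=1$, we have
\[
(\Ric_g)_{ij}=\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk},\qquad R_g=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Put $T=\partial_lh_{ik}\,\partial_kh_{il}$. Since $h$ is divergence-free, the two terms of $R_g$ equal $-\frac12\delta^2T$ and $\delta^2(\frac12T-\frac14|\partial h|^2)$, up to $O(\delta^3)$. Hence
\[
\Ric_g=-\frac\delta2\Delta h+O(\delta^2),\qquad R_g=-\frac{\delta^2}4|\partial h|^2+O(\delta^3).
\]

The last condition in \eqref{eqV} gives $g_{ij}x_j=x_i$, so the $g$-gradient of $\psi$ is the position vector field. Therefore, exactly,
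\[
|\nabla\psi|_g^2=|x|^2,\qquad\Delta_g\psi=n,\qquad\nabla_g^2\psi=g+\tfrac12\,x\cdot\partial g.
\]
For $\widetilde g=\psi^{-2}g=w^{\frac4{n-4}}g$, the conformal transformation laws and \eqref{eqsphere} yield
\begin{align*}
R_{\widetilde g}&=\psi^2R_g+2(n-1)\psi\Delta_g\psi-n(n-1)|\nabla\psi|_g^2=n(n-1)-\frac{\delta^2}4|\nabla_Sh|^2+O(\delta^3),\\
E_{\widetilde g}&=E_g+\frac{n-2}{\psi}\Big(\nabla^2_g\psi-\frac{\Delta_g\psi}{n}g\Big)=-\frac\delta2\psi^{-2}\Delta_Sh+O(\delta^2).
\end{align*}
Substituting in \eqref{eqQ}, we obtain
\[
Q_{\widetilde g}=\frac{n(n^2-4)}8-\delta^2\left(\frac{(n^2-4-2\Delta_S)|\nabla_Sh|^2}{16(n-1)}+\frac{|\Delta_Sh|^2}{2(n-2)^2}\right)+O(\delta^3).
\]

Since $P_gw=\frac{n-4}2Q_{\widetilde g}w^p$, this gives $P_h^{(1)}w=0$ and a formula for $P_h^{(2)}w$. Multiply that formula by $\omega_aw$ and integrate by parts, using $\Delta_S\omega_a=-n\omega_a$. The boundary terms on $|x|=\varrho$ are $O(\varrho^{24-n})$ and vanish in the limit. The result is $-c_n\Phi_a(h)$.
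\end{proof}

\subsection{The sign of \texorpdfstring{$\Phi_0$}{Phi0}}

Let $x'=(x_1,\ldots,x_4)$. Consider the anticommuting orthogonal complex structures
\[
J_1x'=(-x_2,x_1,-x_4,x_3),\qquad J_2x'=(-x_3,x_4,x_1,-x_2),
\]
and the matrix $H'=J_1x'\otimes J_2x'+J_2x'\otimes J_1x'$, extended by zeros to size $n\times n$. The vectors $x'$, $J_1x'$ and $J_2x'$ are mutually orthogonal, and $J_1J_2+J_2J_1=0$. It follows that
\[
H'\in\mathcal V,\qquad\Delta H'=0,\qquad|H'|^2=2|x'|^4,\qquad|\partial H'|^2=\tfrac12\Delta|H'|^2=24|x'|^2.
\]
Let $H''$ be the same tensor in the variables and indices $5,\ldots,8$, and put $H=H'+H''$.

Write $s=|x|^2$. If $f$ is a polynomial of degree at most $4$, then $f(s)H\in\mathcal V$, and \eqref{eqsphere} gives
\begin{equation}\label{eqD}
\Delta_S(fH)=(1+s)D_f\,H,\qquad D_f=(1+s)\Big(sf''+\frac{n+4}2f'\Big)-(n-2)(sf)'.
\end{equation}

\begin{lemma}\label{lemsign}
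Let $f_0(s)=14000-10000s+2000s^2-110s^3+s^4$. For every $n\geq25$,
\[
\Phi_0(f_0H)<0<\Phi_0(H).
\]
\end{lemma}

\begin{proof}
The entries of $H/s$ are spherical harmonics on $\Sph^{n-1}$ with eigenvalue $2n$. Integrating \eqref{eqPhi} in polar coordinates, we find
\[
\Phi_0(fH)=2^{n-1}\int_{\Sph^{n-1}}|H|^2\cdot\int_0^\infty G_f(s)\,\frac{(s-1)s^{\frac n2-2}}{(1+s)^{n-1}}\,ds,
\]
where
\[
G_f=s^3D_f^2+\frac\kappa2\,s^2\big(nf^2+2((sf)')^2\big).
\]
This polynomial involves only the powers $s^m$ with $2\leq m\leq11$. For these, Euler's beta integral gives
\[
\int_0^\infty s^m\,\frac{(s-1)s^{\frac n2-2}}{(1+s)^{n-1}}\,ds=\frac{2m\,\Gamma(\frac n2-1+m)\,\Gamma(\frac n2-1-m)}{\Gamma(n-1)}.
\]
Thus $\Phi_0(fH)$ is a positive multiple of $\Lambda(G_f)$, where $\Lambda$ is the linear functional with
\begin{equation}\label{eqLambda}
\Lambda(s^m)=m\prod_{j=2}^{m-1}(n+2j-2)\prod_{j=m}^{10}(n-2j-4)>0,\qquad2\leq m\leq11.
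\end{equation}
For $f=1$ we have $G_f=(n-2)^2s^3+\frac\kappa2(n+2)s^2$, so $\Phi_0(H)>0$.

For $f=f_0$ we have
\begin{align*}
(sf_0)'&=14000-20000s+6000s^2-440s^3+5s^4,\\
D_{f_0}&=(8000-19000n)+(17000n-48000)s+(22680-4165n)s^2\\
&\quad+(277n-2180)s^3+(30-3n)s^4.
\end{align*}
Squaring, applying \eqref{eqLambda} and collecting powers of $n-25$ gives the polynomial identities
\begin{align*}
\Lambda\big(s^2(nf_0^2+2((sf_0)')^2)\big)&=-10(n+2)(n-24)\,A,&A&=\sum_jA_j(n-25)^j,\\
\Lambda\big(s^3D_{f_0}^2\big)&=15(n+2)(n-2)\,B,&B&=\sum_jB_j(n-25)^j,
\end{align*}
with the following exact coefficients:
\[
\begin{array}{c|r|r}
j&A_j&B_j\\\hline
0&4\,015\,404\,040\,725&103\,669\,665\,832\,425\\
1&8\,069\,870\,096\,640&35\,945\,849\,555\,035\\
2&4\,967\,111\,930\,748&52\,466\,822\,275\,548\\
3&1\,553\,019\,581\,184&-1\,841\,617\,846\,860\\
4&261\,672\,712\,398&1\,227\,952\,330\,806\\
5&29\,267\,531\,520&-255\,199\,007\,358\\
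6&1\,585\,119\,132&-12\,761\,837\,988\\
7&73\,671\,936&-1\,389\,175\,180\\
8&512\,517&-74\,540\,631\\
9&0&-512\,517
\end{array}
\]
In every row $A_j\geq0$ and $B_j<26A_j$. Hence $A>0$ and $B<26A$ for $n\geq25$. Moreover,
\[
\frac{\kappa}{n-2}=\frac{n-2}{n-1}\cdot\frac{n^2+2n-4}8\geq\frac{23}{24}\cdot\frac{671}8>78.
\]
We conclude that
\[
\Lambda(G_{f_0})=5(n+2)\big(3(n-2)B-\kappa(n-24)A\big)<15(n+2)(n-2)(B-26A)<0.\qedhere
\]
\end{proof}

\subsection{A family of perturbations}

\begin{proposition}\label{propfamily}
There are an affine map $t\mapsto h_t$ from $\R^{n+1}$ to $\mathcal V$ and a number $r>0$ such that $h_t(0)=0$ and
\[
|\Phi(h_t)-t|\leq\frac r2\qquad\text{for }|t|\leq r.
\]
\end{proposition}

\begin{proof}
Set $K_b=x_bH''$ for $1\leq b\leq4$, and $K_b=x_bH'$ for $5\leq b\leq n$. In both cases the index $b$ does not occur in the matrix factor. So $K_b\in\mathcal V$, its entries are harmonic cubics, and $\Delta_SK_b=-3(n-2)\psi K_b$. For $b\geq5$, using \eqref{eqD}, we get
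\begin{multline*}
\langle\Delta_S(fH),\Delta_SK_b\rangle+\kappa\langle\nabla_S(fH),\nabla_SK_b\rangle\\
=12\psi^2x_b\Big(\big(\kappa f'-(n-2)D_f\big)|x'|^4+2\kappa f|x'|^2\Big).
\end{multline*}
For $b\leq4$ the same formula holds with $(x_5,\ldots,x_8)$ in place of $x'$. This function is odd in $x_b$ and even in the other variables. The symmetric bilinear forms associated with the $\Phi_a$ therefore satisfy
\[
\Phi_a(fH,K_b)=0\quad\text{for }a\neq b,\qquad\Phi_b(fH,K_b)=\mu(f).
\]
Permuting the coordinates shows that the linear functional $\mu$ does not depend on $b$. Since $D_1=-(n-2)$, the integrand of $\mu(1)$ is positive almost everywhere, so $\mu(1)>0$. Also $\Phi_a(fH)=0$ for $a\geq1$, by the symmetry $x\mapsto-x$.

By Lemma \ref{lemsign}, the quadratic polynomial $q(\tau)=\Phi_0((f_0+\tau)H)$ has two simple real roots. The function $\mu(f_0+\tau)=\mu(f_0)+\tau\mu(1)$ vanishes at no more than one of them. Let $\tau$ be a root at which it does not vanish, and define
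\[
h_t=\Big(f_0+\tau+\frac{t_0}{q'(\tau)}\Big)H+\frac1{2\mu(f_0+\tau)}\sum_{b=1}^nt_bK_b.
\]
Then $\Phi(h_t)=t+O(|t|^2)$, and any small $r$ has the required property.
\end{proof}

\section{Estimates for the \texorpdfstring{$\ell$}{l}-bubble}\label{secest}

We return to the setting of Section \ref{secbubbles} and put
\[
\delta=\lambda^{10+\frac14}.
\]
The exponent is chosen between $10$, the degree of $h_t$, and $\frac{21}2\leq\frac{n-4}2$. We say that $g\in\mathcal U$ is \emph{adapted}, with parameters $t_1,\ldots,t_\ell$ in the ball $\overline B_r\subset\R^{n+1}$, if
\[
g(x)=\exp\Big(\delta\,h_{t_i}\Big(\frac{x-y_i}\lambda\Big)\Big)\qquad\text{on }B_{2\rho}(y_i),\quad i=1,\ldots,\ell.
\]
Nothing further is required of $g$ outside these balls. Adapted metrics belong to $\mathcal U_0$.

\begin{proposition}\label{propest}
As $\lambda\to0$, uniformly over all adapted metrics,
\[
e_0(g)=o(\delta),\qquad e_1(g)=O(\delta),\qquad\langle S_g(W),Z_{ia}\rangle=-c_n\delta^2\Phi_a(h_{t_i})+o(\delta^2).
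\]
\end{proposition}

\begin{proof}
The functions $S_g(W)$ and $\mathcal L_gZ_{ia}$ vanish outside the balls $B_{2\rho}(y_i)$, so we may work in one of them. Rescale at $y_i$, keeping the same notation. This preserves the $L^{2n/(n+4)}$ norms of these functions and the pairing with $Z_{ia}$. The metric becomes $\exp(\delta h)$ on $|z|\leq2\rho/\lambda$, with $h=h_{t_i}$. Put $\langle z\rangle=1+|z|$ and $\theta=\delta\langle z\rangle^{10}$. On this ball,
\[
\theta\leq C\lambda^{\frac14},\qquad|\partial^j(\delta h)|\leq C\theta\langle z\rangle^{-j},\qquad|\partial^jW|+|\partial^jZ_{ia}|\leq C\langle z\rangle^{4-n-j}\qquad(j\leq4).
\]
Each term of $P_{\exp(\delta h)}v$ is a smooth function of $\delta h$, times a product of derivatives of $\delta h$, times a derivative of $v$, with four derivatives in total. Let $v$ be $W$ or $Z_{ia}$. It follows that, for $m\leq3$, both the term of order $m$ in the Taylor expansion in $\delta$ and the remainder after the terms of order less than $m$ are $O(\theta^m\langle z\rangle^{-n})$.

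On the annulus $\rho/\lambda\leq|z|\leq2\rho/\lambda$, the functions $S_g(W)$ and $\mathcal L_gZ_{ia}$ are $O(\lambda^n)$. The annulus thus contributes $O(\lambda^{\frac{n-4}2})=o(\delta)$ to their $L^{2n/(n+4)}$ norms, and $O(\lambda^{n-4})=o(\delta^2)$ to the pairing.

On $|z|\leq\rho/\lambda$ we have $W=w$ and $Z_{ia}=\omega_aw$. Using the Euclidean equations for these two functions and the identity $P_h^{(1)}w=0$, we obtain
\begin{align*}
|\mathcal L_gZ_{ia}|&\leq C\theta\langle z\rangle^{-n}=C\delta\langle z\rangle^{10-n},\\
|S_g(W)|&\leq C\theta^2\langle z\rangle^{-n}\leq C\lambda^{\frac14}\delta\langle z\rangle^{10-n},\\
|S_g(W)-\delta^2P_h^{(2)}w|\,|Z_{ia}|&\leq C\theta^3\langle z\rangle^{4-2n}\leq C\lambda^{\frac14}\delta^2\langle z\rangle^{24-2n}.
\end{align*}
Since $n>24$, we have $\langle z\rangle^{10-n}\in L^{2n/(n+4)}(\R^n)$ and $\langle z\rangle^{24-2n}\in L^1(\R^n)$. This proves the first two assertions. The third follows from Proposition \ref{propexp}, because the integral of $|wP_h^{(2)}w|\leq C\langle z\rangle^{24-2n}$ over $|z|\geq\rho/\lambda$ tends to zero.
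\end{proof}

\begin{corollary}\label{corest}
For all sufficiently small $\lambda$ and every adapted metric $g$, the function $U_g$ of Theorem \ref{thmLS} is defined, and
\[
\Big|\int_M|U_g|^{p+1}-\ell\Vol(\Sph^n)\Big|<\varepsilon,\qquad|\Psi_i(g)-t_i|\leq r\quad(i=1,\ldots,\ell),
\]
where $\Psi_i(g)\in\R^{n+1}$ has components $-c_n^{-1}\delta^{-2}\langle S_g(U_g),Z_{ia}\rangle$, $a=0,\ldots,n$.
\end{corollary}

\begin{proof}
By Proposition \ref{propest}, Theorem \ref{thmLS} applies. It gives $\|U_g-W\|=o(\delta)$ and $\Psi_i(g)=\Phi(h_{t_i})+o(1)$, uniformly in $g$. Now use \eqref{eqW} and Proposition \ref{propfamily}.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

We use the Schauder--Tychonoff theorem \cite{Tychonoff}: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

\begin{proof}[Proof of Theorem \ref{thmA}]
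In a compact subset of $\Omega$ choose pairwise disjoint balls $B_{4\rho_\ell}(y_{\ell i})$, indexed by $\ell\geq1$ and $1\leq i\leq\ell$. The parameter space
\[
\mathcal T=\big\{\mathbf t=(t_{\ell i}):\ t_{\ell i}\in\R^{n+1},\ |t_{\ell i}|\leq r\big\}
\]
is convex, and compact in the product topology. For $\mathbf t\in\mathcal T$ and scales $\lambda_\ell\in(0,1)$ to be chosen, set
\[
k_\ell^{\mathbf t}(x)=\sum_{i=1}^\ell\eta\Big(\frac{|x-y_{\ell i}|}{2\rho_\ell}\Big)\,\lambda_\ell^{10+\frac14}\,h_{t_{\ell i}}\Big(\frac{x-y_{\ell i}}{\lambda_\ell}\Big).
\]
As $h_t$ has degree at most $10$, we have $\|k_\ell^{\mathbf t}\|_{C^{\ell+4}}\leq C_\ell\lambda_\ell^{1/4}$, with $C_\ell$ independent of $\lambda_\ell$ and $\mathbf t$.

Fix $\alpha'>0$ such that $\exp(k)$, extended by $g_*$, lies in $\mathcal U$ for every smooth trace-free symmetric tensor $k$ with compact support in $\Omega$ and $\|k\|_{C^4}\leq\alpha'$. For each $\ell$, choose $\lambda_\ell$ so small that $C_\ell\lambda_\ell^{1/4}\leq2^{-\ell}\alpha'$ and that Corollary \ref{corest} holds for the $\ell$-th group of balls. The series $\sum_\ell k_\ell^{\mathbf t}$ then converges in every $C^m$, uniformly in $\mathbf t$. Hence
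\[
g^{\mathbf t}=\begin{cases}\exp\big(\sum_\ell k_\ell^{\mathbf t}\big)&\text{in }\Omega,\\ g_*&\text{in }M\setminus\Omega\end{cases}
\]
is a smooth metric in $\mathcal U$, and $\mathbf t\mapsto g^{\mathbf t}$ is continuous into $C^4$.

The metric $g^{\mathbf t}$ is adapted to every group of balls. Let $U_\ell^{\mathbf t}$ and $\Psi_{\ell i}(\mathbf t)$ be the function and the vectors that Corollary \ref{corest} associates with the $\ell$-th group. They are continuous in $\mathbf t$ by Theorem \ref{thmLS}. By Corollary \ref{corest}, the continuous map
\[
\mathbf t\longmapsto\big(t_{\ell i}-\Psi_{\ell i}(\mathbf t)\big)_{\ell,i}
\]
sends $\mathcal T$ into itself. Let $\mathbf t$ be a fixed point, and write $g=g^{\mathbf t}$ and $U_\ell=U_\ell^{\mathbf t}$. Since $g\in\mathcal U$, we have $\|g-g_0\|_{C^1(M,g_0)}<\varepsilon$.

At the fixed point all the $\Psi_{\ell i}$ vanish. So, for each $\ell$, the functional $S_g(U_\ell)$ vanishes both on the functions $Z_{ia}$ of the $\ell$-th group and on their orthogonal complement. That is, $P_gU_\ell=d(n)(U_\ell)_+^p$ weakly. We may assume $\varepsilon<\Vol(\Sph^n)$, and then $U_\ell\neq0$ by Corollary \ref{corest}. By Lemma \ref{lempos}, $U_\ell$ is smooth and positive.

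Thus $g_\ell=U_\ell^{\frac4{n-4}}g$ belongs to $\mathfrak M_g$, and its volume $\int_MU_\ell^{p+1}$ differs from $\ell\Vol(\Sph^n)$ by less than $\varepsilon$. Finally,
\[
\mathcal E(g_\ell)=\frac{n(n^2-4)}8\Vol(M,g_\ell)^{\frac4n}\longrightarrow\infty,
\]
so infinitely many elements of $\mathfrak M_g$ have energy above any given level.
\end{proof}

\begin{remark}
The version of the theorem in \cite[Section 6]{CS} also records that $g$ is not conformally flat. To obtain this, add to $\sum_\ell k_\ell^{\mathbf t}$ a small fixed multiple of $H(x-y)$, cut off in one further disjoint ball centered at a point $y$. The proof is unchanged. By \eqref{eqV} the coordinates $x-y$ are normal at $y$. The curvature tensor at $y$ is nonzero because $H\neq0$, and the Ricci tensor vanishes there because $\Delta H=0$. So the Weyl tensor of $g$ is nonzero at $y$.
\end{remark}

\end{document}
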